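\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\wh}{\wedge_h}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\cE}{{\mathcal E}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{On the Rigidity of Quantum de Rham Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no formal deformation of the differential algebra of forms
on a manifold changes the cohomology ring. No commutativity, locality,
continuity or $\bZ$-grading is assumed. When the parameter has degree $2$,
as in the quantum de Rham complex of Cao and Zhou, the deformation itself
is trivial in exactly one way. We then determine which differentials can
be nonzero in the spectral sequence from Poisson homology to quantum
de Rham cohomology. In dimension $m$ and rank at most $2k$, the last
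possible one is $d_r$ with $r=\min(2k+1,\lceil m/2\rceil)$, and this bound
is attained for all $m$ and $k$. We also correct the quantum hard
Lefschetz theorem.
\end{abstract}

\maketitle

Quantum de Rham cohomology was introduced by Cao-Zhou
\cite{Cao-Zho1, Cao-Zho2}. On a Poisson manifold they deform $\wedge$ and
$d$ to $\wh$ and $d_h$, and their main theorem is that $d_h$ is a
derivation of $\wh$. They deduce, for several classes of manifolds, that
the cohomology of $d_h$ is a deformation quantization of de Rham cohomology.
Shurygin extended this to all Poisson manifolds, first additively
\cite{Shu1} and then for the ring structure \cite{Shu2}.
See Dotsenko-Shadrin-Vallette \cite{Dot-Sha-Val} for a short proof of the
additive statement, and Guan-Muro \cite{Gua-Mur} for the homotopical
triviality of the operations built from the exterior product and contraction
with the Poisson bi-vector. These works concern structures made from a
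given tensor. In this note we treat all deformations of the de Rham algebra
at once. We also find the exact extent to which the spectral sequence of
Poisson homology, which degenerates in the symplectic case, can fail to
degenerate in general.

Our results are the following:
\begin{enumerate}
\item Every formal deformation of $(\Omega(M),\wedge,d)$, in any finite
number of parameters, has the undeformed cohomology ring
(Theorem \ref{Thm:formal}). In particular, no such deformation produces
the quantum cohomology of ${\mathbb{CP}}^n$.
\item Every deformation graded by $\deg h=2$ is uniquely trivial on the
level of forms (Theorem \ref{Thm:rigid}).
\item For every bi-vector field, Poisson or not, exactly one deformation of
$d$ is compatible with $\wh$. It is $d_h$ precisely in the Poisson case
(Theorem \ref{Thm:bivector}).
\item In dimension $m$ and rank at most $2k$, the differential $d_r$ on
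Poisson homology classes of degree $j$ can be nonzero if and only if
$r\leq 2k+1$ and $0\leq j\leq m-2r+1$ (Theorem \ref{Thm:pages}).
\item On a closed symplectic manifold the quantum Lefschetz operator is
never diagonalizable (Theorem \ref{Thm:Lefschetz}).
\end{enumerate}
The main results are (1) and (4).

The proof of (1) is motivated by the \v{C}ech-de Rham proof of de Rham's
theorem. That argument needs an algebra on each open set, and a
deformation is given only globally. We supply these algebras by inverting
functions. For (4), we use the known conjugation of $d_h$ to $d$, which
moves degrees by at most the rank. The bound so obtained is reached by a
loop of constant Poisson structures on a torus, for which the top
differential is governed by a Volterra operator with a Pfaffian kernel.

Manifolds are smooth, second countable, without boundary and of positive
dimension. Repeated indices are summed.

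\vspace{.2in}

\noindent {\bf 1. Quantum exterior algebra}.
Let $V$ be a real vector space with basis $\{e_1,\cdots,e_m\}$ and dual
basis $\{e^1,\cdots,e^m\}$. Let $w\in\Lambda^2(V)$ and $w^{ij}=w(e^i,e^j)$.
Write $\iota_i$ for contraction with $e_i$ in the first argument, and
$\mu:\Lambda(V^*)\otimes\Lambda(V^*)\to\Lambda(V^*)$ for exterior
multiplication. The {\em quantum exterior product} of \cite{Cao-Zho1} is
$$\alpha\wh\beta=\mu\, e^{hP}(\alpha\otimes\beta),\qquad
P(\alpha\otimes\beta)=(-1)^{|\alpha|-1}w^{ij}\,
\iota_i\alpha\otimes\iota_j\beta,$$
extended $\bR[h]$-bilinearly. Here $h$ has degree $2$. Set
$$\iota_w=\tfrac12 w^{ij}\iota_i\iota_j,\qquad T=e^{-h\iota_w}.$$
Thus $T(e^a\wedge e^b)=e^a\wedge e^b+hw^{ab}=e^a\wh e^b$. Contractions
with bi-vectors commute with each other, and $\iota_w^{k+1}=0$ if $w$ has
rank at most $2k$. The next statement is Wick's theorem for anticommuting
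variables, and we claim no novelty for it.

\begin{Theorem} \label{Thm:Wick}
For $\alpha,\beta\in\Lambda(V^*)[h]$, we have
$T(\alpha\wedge\beta)=T\alpha\wh T\beta$.
\end{Theorem}

\begin{proof}
Put $\iota_i'(\alpha\otimes\beta)=\iota_i\alpha\otimes\beta$ and
$\iota_i''(\alpha\otimes\beta)=(-1)^{|\alpha|}\alpha\otimes\iota_i\beta$.
These operators all anticommute. We have
$\iota_i\mu=\mu(\iota_i'+\iota_i'')$ and $P=-w^{ij}\iota_i'\iota_j''$, so
$$\iota_w\mu=\mu\,(\iota_w\otimes1+1\otimes\iota_w-P).$$
The three terms in the parentheses commute. Hence
$T\mu=\mu\, e^{hP}(T\otimes T)$.
\end{proof}

\vspace{.2in}

\noindent {\bf 2. Quantum de Rham complex}.
Let $M$ be a manifold. Following Cao-Zhou \cite{Cao-Zho2}, a {\em graded
deformation} of its de Rham algebra consists of an associative product $*$
and a derivation $D$ of $*$ on $\Omega(M)[h]$, where $\deg h=2$.
The product is $\bR[h]$-bilinear of degree $0$, and $D$ is
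$\bR[h]$-linear of degree $1$ with $D^2=0$. Modulo $h$ they reduce to
$\wedge$ and $d$.

\begin{Theorem} \label{Thm:rigid}
For every graded deformation there is a unique isomorphism of differential
graded $\bR[h]$-algebras
$$\Phi:(\Omega(M)[h],\wedge,d)\rightarrow(\Omega(M)[h],*,D)$$
which is the identity modulo $h$. In particular, $*$ is supercommutative.
\end{Theorem}

\begin{proof}
We adapt the usual proof of the universal property of the de Rham algebra.
No nonzero multiple of $h$ has degree $0$ or $1$. So for functions $f,g$ and
a $1$-form $\alpha$,
$$f*g=fg,\qquad f*\alpha=\alpha*f=f\alpha,\qquad Df=df.$$
In particular $D(dg)=0$. Applying $D$ to $f*dg=dg*f$ gives
$df*dg=-dg*df$. Since $M$ embeds in a Euclidean space, every $p$-form is a
finite sum of forms $f\,dg_1\wedge\cdots\wedge dg_p$. It follows that all
$1$-forms anticommute under $*$, and that functions can be moved freely
through their products. As $\Omega^p(M)$ is the $p$-th exterior power of the
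$C^\infty(M)$-module $\Omega^1(M)$, the formulas
$$\Phi(f)=f,\qquad
\Phi(\alpha_1\wedge\cdots\wedge\alpha_p)=\alpha_1*\cdots*\alpha_p$$
define a multiplicative $\bR[h]$-linear map. It preserves degree and is the
identity modulo $h$, so it is bijective. Moreover
$$D\Phi(f\,dg_1\wedge\cdots\wedge dg_p)=df*dg_1*\cdots*dg_p
=\Phi\, d(f\,dg_1\wedge\cdots\wedge dg_p).$$
Any isomorphism as in the statement is the identity in degrees $0$ and $1$.
These degrees generate the algebra over $\bR[h]$, which proves uniqueness.
\end{proof}

Now let $w$ be any bi-vector field on $M$, and define $\wh$ and $T$
fiberwise. Let $\delta=\iota_wd-d\iota_w$ be the operator of Koszul
\cite{Kos}, and let $d_h=d-h\delta$. In local coordinates, put
$$J=\tfrac12\,w^{ab}(\partial_aw^{ij})\,\iota_b\iota_i\iota_j.$$
The operator $J$ vanishes exactly when the cyclic sum of
$w^{ab}\partial_aw^{ij}$ over $b,i,j$ does, that is, when $w$ is Poisson.

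\begin{Theorem} \label{Thm:bivector}
For any bi-vector field $w$ there is exactly one $D$ for which $(\wh,D)$ is
a graded deformation, namely
$$D=TdT^{-1}=d-h\delta+h^2J.$$
Its trivialization is $\Phi=T$. The operator $d_h$ is a derivation of $\wh$
if and only if $w$ is Poisson.
\end{Theorem}

\begin{proof}
By Theorem \ref{Thm:Wick}, $(\wh,TdT^{-1})$ is a graded deformation.
If $(\wh,D)$ is any graded deformation, its trivialization $\Phi$ and $T$
are both multiplicative and agree in degrees $0$ and $1$. So $\Phi=T$ and
$D=TdT^{-1}$.

Locally $d=\epsilon^a\partial_a$, where $\epsilon^a$ is exterior
multiplication by $dx^a$ and $\partial_a$ acts on coefficients.
We have $[\iota_w,\epsilon^a]=-w^{ab}\iota_b$ and
$[\iota_w,\partial_a]=-\frac12(\partial_aw^{ij})\iota_i\iota_j$,
and both commute with $\iota_w$. Therefore
$$TdT^{-1}=(\epsilon^a+hw^{ab}\iota_b)
\bigl(\partial_a+\tfrac h2(\partial_aw^{ij})\iota_i\iota_j\bigr).$$
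The coefficient of $h^2$ is $J$, and that of $h$ is $-[\iota_w,d]=-\delta$.

If $J=0$, then $d_h=D$ is a derivation. Conversely, if $d_h$ is a
derivation, then so is $h^2J=D-d_h$. This derivation vanishes in degrees $0$
and $1$, hence everywhere.
\end{proof}

For Poisson manifolds this contains Theorem 2 of Cao-Zhou \cite{Cao-Zho1}.
The formula $d_h=TdT^{-1}$ is known in that case; see
Dotsenko-Shadrin-Vallette \cite{Dot-Sha-Val}. Passing to cohomology, $T$
gives a ring isomorphism from $H^*_{dR}(M)[h]$ to the quantum de Rham
cohomology $Q_hH^*_{dR}(M)=H(\Omega(M)[h],d_h)$. This recovers the results
of Shurygin \cite{Shu1, Shu2}.

\vspace{.2in}

\noindent {\bf 3. Cohomology of an arbitrary deformation}.
We now drop the $\bZ$-grading. Let $R=\bR[[h_1,\cdots,h_l]]$, with maximal
ideal $\fm$. For a real vector space $X$, write $X[[h]]$ for the space of
power series in $h_1,\cdots,h_l$ with coefficients in $X$.
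Give $A=\Omega(M)[[h]]$ the $\bZ_2$-grading by parity of forms.
A {\em formal deformation} consists of an even $R$-bilinear associative
product $*$ on $A$ and an odd $R$-linear derivation $D$ of $*$ with
$D^2=0$, which reduce to $\wedge$ and $d$ modulo $\fm$.
Nothing else is assumed about their coefficients.

Theorem \ref{Thm:rigid} is false in this generality. For instance, the
Moyal-Weyl product on the coefficients of forms on $\bR^2$, with $D=d$, is
a noncommutative formal deformation. We show that the cohomology ring is
nevertheless unchanged.

Note first that $A$ has a unit. Left multiplication by the function $1$ is
the identity modulo $\fm$, hence bijective. Choose $e$ with $1*e=1$. Then
$1*(e*a)=1*a$, so $e$ is a left unit. Likewise there is a right unit, and
the two coincide. The unit is even and $D$-closed.

Let $A_N=A/\fm^NA$. We use Ore's theorem in the following form
(Goodearl-Warfield \cite{Goo-War}, Chapter 10). Let $S$ be a multiplicative
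subset of a ring $B$. Suppose that for all $a\in B$ and $s\in S$ the set
$Sa\cap Bs$ is nonempty, and that $as=0$ implies $s'a=0$ for some $s'\in S$.
Then the ring of left fractions $S^{-1}B$ exists, it is universal among
rings under $B$ in which $S$ is invertible, and localization of left
$B$-modules is exact. The idea of applying this to nilpotent thickenings
of commutative rings appears in Kapranov \cite{Kap}. For star products on
functions, algebraic localization is compared with restriction to open
sets by Araujo-Bordemann-Hurle \cite{Ara-Bor-Hur}.

\begin{Lemma} \label{Lem:local}
For each $N\geq1$ there is a presheaf $U\mapsto A_N(U)$ of $\bZ_2$-graded
differential $R/\fm^N$-algebras on the nonempty open subsets of $M$, such
that $A_N(M)=A_N$ and $A_1(U)=\Omega(U)$. For $N\geq2$ there are exact
sequences of complexes, natural in $U$,
\begin{equation} \label{eqn:exact}
0\rightarrow\Omega(U)\otimes(\fm^{N-1}/\fm^N)\rightarrow A_N(U)
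\rightarrow A_{N-1}(U)\rightarrow0,
\end{equation}
in which the surjection is an algebra homomorphism.
\end{Lemma}

\begin{proof}
Let $S\subset A_N$ be the multiplicative set of even elements whose
reduction modulo $\fm$ is a function with no zeros in $U$. Let $\lambda$
and $\rho$ be left and right multiplication by some $s\in S$.
They commute and are $R$-linear. Since $s$ is central modulo $\fm$, we have
$(\lambda-\rho)^N=0$. Hence $\lambda^N=\rho Q$ for a polynomial $Q$ in
$\lambda$ and $\rho$, that is,
$$s^N*a=Q(a)*s=Q(a*s)\qquad\text{for all } a\in A_N.$$
Both hypotheses of Ore's theorem follow. Set $A_N(U)=S^{-1}A_N$.
The universal property gives the restriction maps and the maps
$A_N(U)\to A_{N-1}(U)$. It also extends the parity automorphism $\sigma$.
When $U=M$, the elements of $S$ are already invertible.

The Leibniz rule says that
$$a\mapsto\begin{pmatrix}\sigma a&Da\\0&a\end{pmatrix}$$
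is a homomorphism from $A_N$ to upper triangular matrices over $A_N(U)$.
It sends $S$ to invertible matrices, so it extends to $A_N(U)$.
Thus $D$ extends to a derivation of $A_N(U)$. A derivation is determined by
its values on $A_N$, by the quotient rule. So the extension is odd and
$R$-linear, has square zero, and commutes with all the maps above.

Next we show that the natural map $S^{-1}\Omega(M)\to\Omega(U)$ is
bijective. Let $\alpha\in\Omega(U)$. Choose functions $\chi_i\geq0$, $i\geq1$,
with compact supports in $U$, such that the sets $\{\chi_i>0\}$ cover $U$.
If $c_i>0$ decrease fast enough, then $f=\sum c_i\chi_i$ and
$\beta=\sum c_i\chi_i\alpha$ converge in the $C^\infty$ topology on $M$.
The function $f$ is positive on $U$ and zero elsewhere.
On $U$ we have $\alpha=\beta/f$, which gives surjectivity. Also $f$
annihilates every form vanishing on $U$, which gives injectivity.
The extended differential on $\Omega(U)$ is $d$, by uniqueness.

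Finally, (\ref{eqn:exact}) is exact for $U=M$, and $A_N$ acts on its outer
terms through $A_1$ and $A_{N-1}$. The image of $S$ in each of these rings
is the multiplicative set defined there by $U$. So localizing at $S$ gives
(\ref{eqn:exact}) for $U$. Its first map sends $\alpha\otimes h^I$ to $h^I$
times any lift of $\alpha$, so it is a chain map.
\end{proof}

\begin{Theorem} \label{Thm:formal}
Every formal deformation $(A,*,D)$ is joined to
$(\Omega(M)[[h]],\wedge,d)$ by a chain of quasi-isomorphisms of
$\bZ_2$-graded differential $R$-algebras. In particular,
$$H(A,D)\cong H^*_{dR}(M)[[h]]$$
as $R$-algebras, where the right side has the undeformed product.
\end{Theorem}

\begin{proof}
Fix an ordered good cover $\{U_i\}$ of $M$. For a presheaf $\mathcal F$ of
differential algebras, let
$$C(\mathcal F)=\bigoplus_{p\geq0}\ \prod_{i_0<\cdots<i_p}
\mathcal F(U_{i_0}\cap\cdots\cap U_{i_p}),$$
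the product being over nonempty intersections. With the total differential
and the cup product, this is a $\bZ_2$-graded differential algebra.
Write $C_N$ for $C$ of the presheaf in Lemma \ref{Lem:local}.
Restriction and the units give homomorphisms of differential algebras
\begin{equation} \label{eqn:zigzag}
A_N\rightarrow C_N\leftarrow C(\bR)\otimes R/\fm^N,
\end{equation}
where $\bR$ denotes the constant presheaf. For $N=1$ both are
quasi-isomorphisms, by the \v{C}ech-de Rham theorem
(Bott-Tu \cite{Bot-Tu}, \S8). The functor $C$ is exact, and
$\fm^{N-1}/\fm^N$ is finite dimensional. So (\ref{eqn:exact}), the five
lemma and induction show that both are quasi-isomorphisms for every $N$.

The mapping cones $K_N$ of either arrow in (\ref{eqn:zigzag}) form a tower
of acyclic complexes with surjective transition maps. Each cocycle of
$K_{N-1}$ is a coboundary, and so lifts to a cocycle of $K_N$. Hence, given
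a cocycle of $\varprojlim K_N$, we can choose primitives of its components
compatibly, one after another. Thus $\varprojlim K_N$ is acyclic, and
$$A\rightarrow\varprojlim C_N\leftarrow C(\bR)[[h]]$$
are quasi-isomorphisms. The algebra on the right does not depend on the
deformation. Applying the same construction to the trivial deformation
completes the chain.
\end{proof}

For example, the small quantum cohomology of ${\mathbb{CP}}^n$ is
$R[x]/(x^{n+1}-q)$, for a nonzero parameter $q\in\fm$. It has no nonzero
nilpotent elements, whereas $H^*_{dR}({\mathbb{CP}}^n)[[h]]$ does.
So it is not the cohomology of any formal deformation of
$\Omega({\mathbb{CP}}^n)$.

\vspace{.2in}

\noindent {\bf 4. The spectral sequence of Poisson homology}.
Let $(M,w)$ be a Poisson manifold of dimension $m$. The double complex
$h^p\Omega^{q-p}(M)$, $p,q\in\bZ$, with differentials $-h\delta$ and $d$,
has two spectral sequences, called $\tilde E$ and $\tilde E'$ in
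\cite{Cao-Zho1}. The sequence $\tilde E$ starts from de Rham cohomology and
always degenerates at its first term
(Fern\'andez-Ib\'a\~nez-de Le\'on \cite{Fer-Iba-Leo}). The sequence
$\tilde E'$ starts from the Poisson homology $H(\Omega(M),\delta)$.
It degenerates at its first term for compact symplectic manifolds
(Brylinski \cite{Bry}; Cao-Zhou \cite{Cao-Zho1}, Theorem 6), and
Lindberg-Pym \cite{Lin-Pym} proved the holomorphic analogue for log Poisson
manifolds with K\"ahler compactification. A compact Poisson manifold for
which it does not degenerate there was found in \cite{Fer-Iba-Leo}.
We know of no earlier determination of how late it can degenerate.

Multiplication by $h$ is an automorphism of the double complex, so we may
set $h=1$ and index by the degree of forms. In this section
$$T=e^{-\iota_w},\qquad D=d-\delta=TdT^{-1},\qquad
F^j=\bigoplus_{i\geq0}\Omega^{j+2i}(M)\quad(j\in\bZ).$$
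The $r$-th page of $\tilde E'$ then consists of the spaces
$$\cE_r^j=\frac{F^j\cap D^{-1}F^{j+2r-1}}
{(F^{j+2}\cap D^{-1}F^{j+2r-1})+(F^j\cap DF^{j-2r+3})},$$
which are subquotients of $\Omega^j(M)$. The differential
$d_r^j:\cE_r^j\to\cE_r^{j+2r-1}$ sends $[x]$ to $[Dx]$. Thus
\begin{equation} \label{eqn:criterion}
d_r^j[x]=0\quad\Longleftrightarrow\quad
D(x-z)\in F^{j+2r+1}\ \text{ for some } z\in F^{j+2}.
\end{equation}

We first give a way of producing nonzero differentials. Let $n=m-1$ and
$\bT=\bR/2\pi\bZ$. A path $w(t)$ in $\Lambda^2(\bR^n)$, for $t$ in an open
interval $I$, defines a bi-vector field on $\bT^n\times I$. It is Poisson,
because its coefficients depend only on $t$ and it does not involve
$\partial_t$. For $0\leq2s\leq n$, say that the path is {\em of type $s$} if
it is real analytic, all differences $w(t)-w(\tau)$ lie in
$\Lambda^2(\bR^{2s})$, and their Pfaffian $K(t,\tau)$ is not identically
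zero. Here $\bR^{2s}$ is spanned by $e_1,\cdots,e_{2s}$, and $K=1$ if $s=0$.
By analyticity, the type is unchanged when $I$ is shrunk.

\begin{Lemma} \label{Lem:Volterra}
Suppose $M$ contains an open set $U=\bT^n\times I$ on which $w$ is given by
a path of type $s$. Then $d_{s+1}^j$ has infinite rank for
$0\leq j\leq n-2s$.
\end{Lemma}

\begin{proof}
Since $K$ is analytic and not identically zero, there is a least $\nu$ such
that $(\partial_t^\nu K)(t,t)$ is not identically zero. Shrink $I$ so that
this function has no zeros. For $f\in C_c^\infty(I)$, put
$$(Vf)(t)=\int_{\tau<t}K(t,\tau)f(\tau)\,d\tau.$$
If $Vf=0$, differentiating $\nu+1$ times gives
$$(\partial_t^\nu K)(t,t)f(t)
+\int_{\tau<t}(\partial_t^{\nu+1}K)(t,\tau)f(\tau)\,d\tau=0,$$
and so $f=0$ by Gronwall's inequality. Thus $V$ is injective.

Let $\Lambda$ be the space of constant forms on $\bT^n$. On $\Lambda$, put
$T(t)=e^{-\iota_{w(t)}}$ and
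$$G(t,\tau)=T(t)T(\tau)^{-1}=e^{-\iota_{w(t)-w(\tau)}}.$$
The operator $G(t,\tau)$ lowers degree by at most $2s$.
A $\bT^n$-invariant form on $U$ can be written as $a+dt\wedge b$, where $a$
and $b$ are paths in $\Lambda$. From $D=TdT^{-1}$ we get
$$D(a+dt\wedge b)=dt\wedge\nabla a,\qquad
\nabla a=T(t)\frac{d}{dt}\bigl(T(t)^{-1}a(t)\bigr).$$
Integration gives, for any $t_0\in I$,
\begin{equation} \label{eqn:variation}
a(t)=G(t,t_0)a(t_0)+\int_{t_0}^tG(t,\tau)\nabla a(\tau)\,d\tau.
\end{equation}

Let $\alpha=dx^1\wedge\cdots\wedge dx^{2s+j}$ and
$\beta=dx^{2s+1}\wedge\cdots\wedge dx^{2s+j}$, an empty product being $1$.
Then $G(t,\tau)\alpha$ is $K(t,\tau)\beta$ plus terms of higher degree.
Let $W$ be the space of $f\in C_c^\infty(I)$ satisfying
$$\int_If(\tau)T(\tau)^{-1}\alpha\,d\tau=0.$$
These are finitely many linear conditions, so $W$ is infinite dimensional.
For $f\in W$, the form
$$x_f(t)=\int_{\tau<t}f(\tau)G(t,\tau)\alpha\,d\tau$$
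has compact support in $U$, and we extend it by zero to $M$. It lies in
$F^j$, its component of degree $j$ is $(Vf)\beta$, and
$Dx_f=f\,dt\wedge\alpha$ has degree $j+2s+1$. So $x_f$ defines a class in
$\cE_{s+1}^j$. It suffices to prove that the linear map
$f\mapsto d_{s+1}^j[x_f]$ is injective on $W$.

Suppose $d_{s+1}^j[x_f]=0$. By (\ref{eqn:criterion}), there is
$z\in F^{j+2}$ with $D(x_f-z)\in F^{j+2s+3}$. Restrict $x_f-z$ to $U$ and
average it over $\bT^n$. Averaging commutes with $D$ and preserves degrees.
The result is a form $a+dt\wedge b$ such that the component of $a$ of
degree $j$ is $(Vf)\beta$, and all components of $\nabla a$ have degree at
least $j+2s+2$. The integral in (\ref{eqn:variation}) therefore has no
component of degree $j$. Hence $(Vf)(t)\beta$ is the component of degree $j$
of $G(t,t_0)a(t_0)$, which is real analytic in $t$. But $Vf$ vanishes near
the left end of $I$. So $Vf=0$, and $f=0$.
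\end{proof}

\begin{Lemma} \label{Lem:loops}
Let $0\leq2k\leq n$, $0\leq2s\leq n$ and $s\leq2k$. There is a
$2\pi$-periodic path $w_s(t)$ in $\Lambda^2(\bR^n)$ of type $s$ and of
constant rank $2k$. If $2k=n$, its Pfaffian is positive.
\end{Lemma}

\begin{proof}
Consider three paths of rank $2$, on $\bR^4$, $\bR^2$ and $\bR^2$
respectively:
\begin{eqnarray*}
X(t)&=&(\cos t\,e_1+\sin t\,e_2)\wedge(\cos t\,e_3+\sin t\,e_4),\\
Y(t)&=&(2+\sin t)\,e_1\wedge e_2,\\
Z(t)&=&e_1\wedge e_2.
\end{eqnarray*}
We have
$$\tfrac12(X(t)-X(\tau))^2=-X(t)\wedge X(\tau)
=\sin^2(t-\tau)\,e_1\wedge e_2\wedge e_3\wedge e_4.$$
Let $w_s$ be the sum of $a$ copies of $X$, then $b$ copies of $Y$, then $c$
copies of $Z$, placed on consecutive blocks of coordinates, where
$$(a,b,c)=\begin{cases}(s-k,\ 2k-s,\ 0)&\text{if } s\geq k,\\
(0,\ s,\ k-s)&\text{if } s\leq k.\end{cases}$$
This uses $\max(2s,2k)\leq n$ coordinates, and the rank is $2(a+b+c)=2k$.
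The nonconstant blocks occupy the first $4a+2b=2s$ coordinates, and
$$K(t,\tau)=\sin^{2a}(t-\tau)\,(\sin t-\sin\tau)^b.$$
If $2k=n$, then $s\leq k$, and $w_s(t)$ has Pfaffian $(2+\sin t)^b>0$.
\end{proof}

Given $m$ and $k$, call a pair $(j,r)$ {\em admissible} if
$$1\leq r\leq2k+1\qquad\text{and}\qquad0\leq j\leq m-2r+1.$$
The largest $r$ that occurs is $r_0=\min(2k+1,\lceil m/2\rceil)$.

\begin{Theorem} \label{Thm:pages}
{\rm (a)} Let $(M,w)$ be a Poisson manifold of dimension $m$, with $w$ of
rank at most $2k$ everywhere. Then $d_r^j=0$ unless $(j,r)$ is admissible.
In particular, $\tilde E'$ degenerates at page $r_0+1$.

{\rm (b)} Let $2k<m$ and $1\leq r\leq r_0$. There is a real analytic
Poisson structure of constant rank $2k$ on $\bT^m$ for which $d_r^j$ has
infinite rank whenever $0\leq j\leq m-2r+1$.

{\rm (c)} Let $2k<m$. There is a smooth Poisson structure of constant rank
$2k$ on $\bT^m$ for which $d_r^j$ has infinite rank for all admissible
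$(j,r)$ simultaneously. Every $m$-dimensional manifold carries a compactly
supported Poisson structure of maximal rank $2k$ with the same property.
\end{Theorem}

\begin{proof}
(a) The source or target of $d_r^j$ is zero unless $0\leq j\leq m-2r+1$.
Let $r\geq2k+2$, and let $x\in F^j$ with $Dx\in F^{j+2r-1}$.
Since $\iota_w^{k+1}=0$, we have $T^{\pm1}F^p\subset F^{p-2k}$ for all $p$.
So $u=T^{-1}x$ satisfies
$$du=T^{-1}Dx\in F^{j+2r-1-2k}.$$
The components of $u$ of degree less than $j+2r-2-2k$ are therefore closed.
Discarding them leaves $u'\in F^{j+2r-2-2k}$ with $du'=du$. Then
$$z=Tu'\in F^{j+2r-2-4k}\subset F^{j+2},\qquad Dz=Tdu=Dx.$$
By (\ref{eqn:criterion}), $d_r^j[x]=0$.

(b) Put $s=r-1$, so that $s\leq2k$ and $2s\leq n$. The path $w_s$ of Lemma
\ref{Lem:loops} defines a Poisson structure on $\bT^n\times\bT$.
Lemma \ref{Lem:Volterra} applies to it, and $n-2s=m-2r+1$.

(c) Let $\mathcal O$ be the set of bi-vectors of rank $2k$ on $\bR^n$, with
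positive Pfaffian if $2k=n$. It is an orbit of the connected group
$GL^+(n,\bR)$, hence a connected manifold, and it contains all the paths
$w_s$. Choose disjoint closed arcs $I_0,\cdots,I_{r_0-1}$ of positive length
in $\bT$. There is a smooth loop $w:\bT\to\mathcal O$ which equals $w_s$ on
$I_s$ for each $s$. Applying Lemma \ref{Lem:Volterra} over the interior of
each arc proves the first assertion.

For the second, regard this loop as a periodic path on $\bR$. Multiply it by
a function $\chi\in C_c^\infty(\bR)$ which equals $1$ on $[0,2\pi]$.
This gives a compactly supported Poisson structure of maximal rank $2k$ on
$\bT^n\times\bR$. Now $\bT^n\times\bR$ is diffeomorphic to an open subset of
$\bR^m$, as one sees by induction from the annulus
$\bT\times\bR\subset\bR^2$. So it embeds as an open subset of any
$m$-dimensional manifold. Extend the Poisson structure by zero, and apply
Lemma \ref{Lem:Volterra} again.
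\end{proof}

When $2k=m$, the admissible pairs are the same as for $2k=m-2$, so part (a)
is optimal in this case too. Among compact Poisson manifolds of constant
rank, the symplectic ones thus have the only rank for which a better bound
holds. As an explicit example, the regular Poisson structure
$$w=(\cos t\,\partial_1+\sin t\,\partial_2)\wedge
(\cos t\,\partial_3+\sin t\,\partial_4)$$
on $\bT^5$ has $d_3\neq0$, while $d_r=0$ for $r\geq4$ on every Poisson
manifold of rank at most $2$. We do not attempt to characterize the
individual Poisson manifolds for which $\tilde E'$ degenerates at its first
term.

\vspace{.2in}

\noindent {\bf 5. The quantum Lefschetz operator}.
We restore $h$. Let $(M,\omega)$ be a symplectic manifold of dimension $2n$,
and let $(w^{ij})$ be the inverse of the matrix $(\omega_{ij})$, as in
\cite{Cao-Zho2}. Then $\iota_w\omega=n$. Let $L_h$ be quantum multiplication
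by $\omega$ on the Laurent quantum de Rham cohomology
$H(\Omega(M)[h,h^{-1}],d_h)$. Let $L$ be ordinary multiplication by
$[\omega]$ on $H^*_{dR}(M)[h,h^{-1}]$.

\begin{Theorem} \label{Thm:Lefschetz}
We have $T^{-1}(h^{-1}L_h)T=n+h^{-1}L$. Hence $h^{-1}L_h$ is invertible,
its only eigenvalue is $n$, and it is diagonalizable if and only if $\omega$
is exact. If $M$ is closed, then $(h^{-1}L_h-n)^n\neq0$.
\end{Theorem}

\begin{proof}
Since $\omega=T(\omega+nh)$, Theorem \ref{Thm:Wick} gives
$\omega\wh T\alpha=T(\omega\wedge\alpha+nh\alpha)$. This proves the formula.
The operator $h^{-1}L$ is nilpotent, and it vanishes exactly when
$[\omega]=0$. If $M$ is closed, then $L^n(1)=[\omega]^n\neq0$.
\end{proof}

Theorem 8 of \cite{Cao-Zho1} asserts a decomposition into one dimensional
eigenspaces of $h^{-1}L_h$. This fails on every closed symplectic manifold,
although its conclusion that $L_h$ is an isomorphism is correct.
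On a closed connected surface, for instance,
$\omega\wh\omega=2h\omega-h^2$. So in the basis $\{h,\omega\}$ the operator
$h^{-1}L_h$ has matrix
$\left(\begin{smallmatrix}0&-1\\1&2\end{smallmatrix}\right)$,
which is conjugate to a single Jordan block.

\vspace{.2in}

\noindent {\bf 6. Dolbeault, Chern-Weil and equivariant theories}.
The other constructions of \cite{Cao-Zho1} are trivialized by the same
operator $T$.

Suppose $M$ is complex and the Poisson bi-vector $w$ has type $(1,1)$.
Give $h$ bi-degree $(1,1)$. Then $T$ preserves bi-degree, so the component
$\overline\partial_h$ of $d_h$ of bi-degree $(0,1)$ is
$T\overline\partial T^{-1}$. Quantum Dolbeault cohomology is therefore
isomorphic to $H^{*,*}_{\overline\partial}(M)[h]$ as a bi-graded ring.

Let $\theta$ be a local connection matrix on a vector bundle, with curvature
$F=d\theta+\theta\wedge\theta$. Since $T\theta=\theta$, the quantum curvature
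is $d_h\theta+\theta\wh\theta=TF$. An invariant polynomial $p$, evaluated on
it with the product $\wh$, gives $Tp(F)$. So each quantum characteristic
class is the image of the classical one under $T$.

Finally, let a compact connected Lie group $G$ act on $M$ preserving $w$.
Then $T$ commutes with the action and with contraction by the generating
vector fields. It conjugates the differential of the Cartan model to the
quantum equivariant differential. Hence quantum equivariant de Rham
cohomology is isomorphic to $H^*_G(M)[h]$ as a ring.

\end{document}
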